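\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\OO{\mathcal O}
\def\VV{\mathcal V}

\title{A short proof of the Hartogs criterion for spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Feklistov's criterion, in terms of colored fans, for the Hartogs phenomenon in spherical varieties. One Fourier coefficient and one highest weight vector turn a holomorphic function near infinity into a rational eigenfunction of a Borel subgroup. The same argument proves the weight criterion for almost homogeneous varieties with connected generic stabilizer. An example shows that the weight criterion can fail when the stabilizer is disconnected.

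Bibliography: 15~titles.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

By a theorem of Hartogs, a holomorphic function of $n>1$ variables extends across any compact set that does not disconnect its domain. The same property makes sense on other complex spaces.

\begin{definition}
A connected noncompact complex space $X$ admits the Hartogs phenomenon if, whenever $A$ is a compact subset of a domain $W\subset X$ and $W\setminus A$ is connected, the restriction map $\OO(W)\to\OO(W\setminus A)$ is bijective.
\end{definition}

The phenomenon is known for Stein manifolds and for normal $(n-1)$-complete spaces of dimension $n>1$ \cite{Serre,MP}. Feklistov and Shchuplev treated toric varieties \cite{FS}, and Feklistov then obtained a criterion for spherical varieties \cite{F1}. Our purpose is to give a simpler proof of that criterion. All references to numbered statements of \cite{F1} are to its arXiv version.

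Let $G$ be a connected complex reductive group and $B\subset G$ a Borel subgroup. A normal algebraic $G$-variety is \textit{almost homogeneous} if it has an open $G$-orbit $\Omega$, and \textit{spherical} if it has an open $B$-orbit. A \textit{$B$-eigenfunction} of weight $\lambda$ is a nonzero rational function $f$ with $b.f=\lambda(b)f$ for all $b\in B$. We first prove a weight criterion.

\begin{theorem}\label{thW}
Let $X'$ be a compact normal almost homogeneous $G$-variety, and let $Z\subset X'\setminus\Omega$ be a nonempty, connected, $G$-stable, Zariski closed set. Assume that $X'$ is spherical or that the points of $\Omega$ have connected stabilizers. Then $X=X'\setminus Z$ admits the Hartogs phenomenon if and only if every $B$-eigenfunction without poles on $\Omega\cup Z$ is constant.
\end{theorem}

In the spherical case the weights of $B$-eigenfunctions form a lattice $M$. Put $N_{\RR}=\operatorname{Hom}(M,\RR)$. The order of vanishing along a $B$-stable prime divisor $D$ gives a lattice point $a_D\in N_{\RR}$, and the $G$-invariant valuations generate a cone $\VV\subset N_{\RR}$. We write $\mathcal B(\Omega)$ for the set of $B$-stable prime divisors of $\Omega$, and $|\Sigma|$ for the support of a colored fan $\Sigma$; see Section \ref{s4}. The main result of \cite{F1} reads as follows.

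\begin{theorem}[{\cite[Theorem 1.3]{F1}}]\label{thM}
Let $X$ be a noncompact spherical $G$-variety with colored fan $\Sigma$, and suppose that $\VV\setminus|\Sigma|$ is connected. The Hartogs phenomenon holds in $X$ exactly when the convex cone
$$C:=\RR_{\geq0}\big\langle\,\overline{\VV\setminus|\Sigma|}\cup\{a_D\mid D\in\mathcal B(\Omega)\}\big\rangle$$
is all of $N_{\RR}$.
\end{theorem}

The proof in \cite{F1} has three stages. It reduces the problem to functions near $Z$ by means of local cohomology, cohomology with compact supports and Brion's vanishing theorem. It then shows that regular functions are dense among the germs along $Z$, using invariant metrics, the Harish-Chandra expansion and an algebraicity theorem from \cite{Akh}. Finally, it computes the colored fan of an auxiliary embedding.

None of these steps is needed here. The main observation is that density can be bypassed, because a single nonconstant eigenfunction is enough. We obtain one by applying a highest weight covector to one Fourier coefficient and taking a power (Lemma \ref{lemKey}). Its algebraicity is evident from the formula. The reduction to functions near $Z$ uses one Mayer--Vietoris sequence and no vanishing theorem, and the cone $C$ is read off directly from the orbits in $Z$.

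Several ideas come from earlier work. The plan of compactifying and averaging over a compact group, as well as the form of both criteria, is that of \cite{FS,F1}. The cohomological approach goes back to Serre \cite{Serre}. The device that replaces vanishing by finite dimensionality is due to Andreotti and Hill \cite{AH}. It was applied to the present problem in \cite[Section 6]{F2} and \cite[Section 3]{F3}, so Proposition \ref{propExt} is not new; we include a short direct proof.

In \cite[Theorem 1.2]{F1} the weight criterion is stated with no condition on the stabilizer. Section \ref{s5} gives a non-spherical counterexample to that statement. The proof of Theorem \ref{thM} is contained in Sections \ref{s2}--\ref{s4} and does not depend on the example.

\section{A sufficient condition for holomorphic extension}
\label{s2}

We use the following standard facts \cite{GR}. On a connected normal complex space the identity theorem holds, and the complement of a nowhere dense analytic set $S$ is connected. A holomorphic function on this complement extends across $S$ if it is locally bounded near $S$, or if $S$ has codimension at least two (Riemann). For a compact complex space $X'$ we have $\dim H^1(X',\OO)<\infty$ (Cartan--Serre).

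\begin{proposition}\label{propExt}
Let $X'$ be a compact connected normal complex space, $W\subset X'$ a domain, and $A\subset W$ a compact set with $W\setminus A$ nonempty and connected. Then $X'\setminus A$ is connected. If moreover $\OO(X'\setminus A)=\CC$, then $\OO(W)\to\OO(W\setminus A)$ is bijective.
\end{proposition}

\begin{proof}
A component of $X'\setminus A$ that missed $W$ would be open and closed in $X'$. So every component meets the connected set $W\setminus A$, and there is only one.

Restriction is injective by the identity theorem. The covering $X'=W\cup(X'\setminus A)$ gives the exact sequence
$$\OO(W)\oplus\OO(X'\setminus A)\longrightarrow\OO(W\setminus A)\longrightarrow H^1(X',\OO).$$
If $\OO(X'\setminus A)=\CC$, it shows that the quotient $Q=\OO(W\setminus A)/\OO(W)$ is finite-dimensional.

Let $f\in\OO(W\setminus A)$ be nonconstant. The linear map $\CC[t]\to Q\oplus Q$, $p\mapsto(p(f),fp(f))$, has a nonzero kernel. Thus, for some $p\neq0$, the functions $p(f)$ and $fp(f)$ extend to functions $a,b\in\OO(W)$. Since $f$ is nonconstant, $a\not\equiv0$. The function $q=b/a$ on $W\setminus\{a=0\}$ agrees with $f$ outside $A$, so $qp(q)=b$ by the identity theorem. Hence $q$ is locally bounded near $\{a=0\}$. By Riemann's theorem it extends to $W$, and this is the required extension of $f$.
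\end{proof}

\section{Weight criterion in almost homogeneous $G$-varieties}
\label{s3}

In this section $X'$, $Z$ and $X$ are as in Theorem \ref{thW}. The polar set of a rational function on $X'$ is the union of the prime divisors along which it has negative order. By normality the function is regular off this set, and it is unbounded near each point of it.

Fix a compact real form $K\subset G$ with Haar measure $dk$. We need three classical facts (see \cite[Chapter III]{BtD} for the first two).
\begin{enumerate}
\item[(K1)] If $\psi$ is a nonconstant continuous function on $K$, then $\int_K\psi(k)\,kw\,dk\neq0$ for some vector $w$ in some nontrivial irreducible representation of $K$ (Peter--Weyl).
\item[(K2)] Every irreducible representation of $K$ extends to an irreducible algebraic representation of $G$.
\item[(K3)] A holomorphic function defined near $1\in G$ that vanishes on $K$ vanishes near $1$. This holds because $\operatorname{Lie}G=\operatorname{Lie}K\otimes\CC$.
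\end{enumerate}

\begin{lemma}\label{lemKey}
Let $A\subset X$ be a compact set with $X'\setminus A$ connected. If there is a nonconstant function $h\in\OO(X'\setminus A)$, then there is a nonconstant $B$-eigenfunction without poles on $\Omega\cup Z$.
\end{lemma}

\begin{proof}
The compact set $KA$ misses $Z$. Let $U$ be the component of $X'\setminus KA$ that contains the connected set $Z$. It is open and $K$-stable. Fix $x_0\in U\cap\Omega$, and let $H$ be its stabilizer and $H^\circ$ the identity component of $H$.

\textit{A Fourier coefficient.} The function $k\mapsto h(k^{-1}x_0)$ on $K$ is nonconstant. Otherwise, by (K3), $h$ would be constant near $x_0$ and hence everywhere. By (K1) and (K2) there are a nontrivial irreducible $G$-module $V$ and a vector $w\in V$ such that the map
$$\Phi\colon U\to V,\qquad \Phi(x)=\int_K h(k^{-1}x)\,kw\,dk,$$
satisfies $v:=\Phi(x_0)\neq0$. This map is continuous on $U$ and holomorphic on $U\cap\Omega$. By invariance of $dk$ we have $\Phi(kx)=k\Phi(x)$ for $k\in K$, so (K3) gives
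\begin{equation}\label{eqLoc}
\Phi(gx_0)=gv\quad\text{for all $g\in G$ near $1$.}
\end{equation}
In particular, $H^\circ$ fixes $v$.

\textit{A highest weight vector.} Choose a $B$-eigenvector $\ell\in V^*$ and put $F(g)=\ell(gv)$. This is a regular function on $G$, and for some character $\chi$ of $B$ it satisfies
\begin{equation}\label{eqF}
F(bgs)=\chi(b)F(g),\qquad b\in B,\ g\in G,\ s\in H^\circ.
\end{equation}
We have $F\neq0$ because $Gv$ spans $V$, and $\chi\neq1$ because $V^*$ is irreducible and nontrivial. So $F$ is nonconstant.

Let $m=|H/H^\circ|$. We claim that $F^m$ is invariant under right translation by $H$. This is clear if $H$ is connected. If $X'$ is spherical, then $B$ has a dense orbit in the finite covering $G/H^\circ$ of $\Omega$, so the regular functions satisfying \eqref{eqF} form a line. The group $H/H^\circ$ acts on this line by right translations, hence by $m$th roots of unity. This proves the claim. Therefore
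$$f(gx_0):=\ell(gv)^m$$
defines a nonconstant regular $B$-eigenfunction on $\Omega$.

By \eqref{eqLoc} we have $f=(\ell\circ\Phi)^m$ near $x_0$, and hence on the whole connected set $U\cap\Omega$. The right-hand side is continuous on $U$. So $f$ has no poles on $U$, which contains $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thW}]
Let $f$ be a nonconstant $B$-eigenfunction without poles on $\Omega\cup Z$. Its polar set $P$ is a compact subset of $X$, and it is nonempty because $X'$ is compact. The set $X\setminus P$ is connected, and $f\in\OO(X\setminus P)$ is unbounded near $P$. So the Hartogs phenomenon fails.

Suppose that there is no such $f$. Let $A$ be a compact subset of a domain $W\subset X$, with $W\setminus A$ connected. Note that $W\neq A$, since $X'$ is connected and $W\neq X'$. By Proposition \ref{propExt} the set $X'\setminus A$ is connected, so $\OO(X'\setminus A)=\CC$ by Lemma \ref{lemKey}. Proposition \ref{propExt} now shows that $\OO(W)\to\OO(W\setminus A)$ is bijective.
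\end{proof}

\begin{remark}\label{remY}
In \cite{F1} the criterion is expressed through the variety $Y$ obtained from $X'$ by deleting the $G$-stable prime divisors contained in $X$. A prime divisor meets $Y$ exactly when it meets $\Omega\cup Z$. So the condition of Theorem \ref{thW} says that all $B$-eigenfunctions in $\CC[Y]$ are constant, which is the condition of \cite[Theorem 1.2]{F1}.
\end{remark}

\section{Convex geometric criterion in spherical varieties}
\label{s4}

Let $X$ be a spherical variety with open orbit $\Omega$. For $\lambda\in M$, a $B$-eigenfunction $f_\lambda$ of weight $\lambda$ is unique up to a scalar, and it is constant only for $\lambda=0$. There are finitely many $B$-stable prime divisors $D$, and $\langle a_D,\lambda\rangle$ is by definition the order of $f_\lambda$ along $D$.

There are also finitely many $G$-orbits. To an orbit $O\subset X$ one attaches the cone
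$$\sigma_O=\RR_{\geq0}\langle a_D\mid D\text{ is a $B$-stable prime divisor containing }O\rangle.$$
It does not change when $X$ is replaced by a $G$-stable open subset containing $O$. These are the cones of the colored fan $\Sigma_X$, and $|\Sigma_X|$ is their union. Let $\sigma_O^\circ$ be the relative interior of $\sigma_O$, and put $\VV_O=\sigma_O^\circ\cap\VV$.

We use two basic facts from the Luna--Vust theory; see \cite{Knop} or \cite{Tim}.
\begin{enumerate}
\item[(LV1)] $\VV$ is a convex rational polyhedral cone. It contains $a_D$ for every $G$-stable prime divisor $D$.
\item[(LV2)] The sets $\VV_O$, $O\subset X$, are nonempty and form a partition of $|\Sigma_X|\cap\VV$. If $X$ is compact, then $|\Sigma_X|\supset\VV$.
\end{enumerate}
Fact (LV2) is often stated for rational points. The real version is equivalent, since all the cones are rational polyhedral.

By Sumihiro's theorem \cite[Theorem 3]{Sumi}, $X$ is a $G$-stable open subset of a compact normal $G$-variety $X'$, which is again spherical. Put $Z=X'\setminus X$.

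\begin{lemma}\label{lemFan}
Let $\Sigma=\Sigma_X$, and let $C$ be the cone defined in Theorem \ref{thM}.
\begin{enumerate}
\item If $\VV\setminus|\Sigma|$ is connected, then so is $Z$.
\item The cone $C$ is generated by the points $a_D$, where $D$ runs over the $B$-stable prime divisors of $X'$ that meet $\Omega\cup Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subset X'\setminus\Omega$ be closed and $G$-stable. Applying (LV2) to $X'$ and to $X'\setminus S$, we get
$$E(S):=\bigsqcup_{O\subset S}\VV_O=\VV\setminus|\Sigma_{X'\setminus S}|.$$
Thus $E(S)$ is open in $\VV$, and $E(Z)=\VV\setminus|\Sigma|$.

(1) The components $Z_i$ of $Z$ are closed and $G$-stable, and $E(Z)$ is the disjoint union of the nonempty open sets $E(Z_i)$. If $E(Z)$ is connected, there is at most one component.

(2) Let $C'$ be the cone generated by the listed points. It contains $a_D$ for $D\in\mathcal B(\Omega)$. It also contains the closed set $\bigcup_{O\subset Z}\sigma_O$, and hence $\overline{E(Z)}$. So $C\subset C'$.

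Conversely, let $D$ be one of the listed divisors. If $D$ meets $\Omega$, then $a_D\in C$ by definition. Otherwise $D$ is an irreducible component of $X'\setminus\Omega$. It is then $G$-stable, so it contains an orbit $O\subset Z$, and $a_D\in\sigma_O\cap\VV$. Take any $y\in\VV_O$. By convexity, $a_D+ty\in\VV_O\subset E(Z)$ for all $t>0$. Letting $t\to0$, we obtain $a_D\in\overline{E(Z)}\subset C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thM}]
The set $Z$ is nonempty because $X$ is noncompact, and it is connected by Lemma \ref{lemFan}(1). By Theorem \ref{thW}, the Hartogs phenomenon fails if and only if some $f_\lambda$ with $\lambda\neq0$ has no poles on $\Omega\cup Z$.

The polar divisors of $f_\lambda$ are $B$-stable. So, by Lemma \ref{lemFan}(2), $f_\lambda$ has no poles on $\Omega\cup Z$ if and only if $\lambda\geq0$ on $C$. Since $C$ is generated by finitely many lattice points, a nonzero $\lambda\in M$ with this property exists if and only if $C\neq N_{\RR}$.
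\end{proof}

\section{An example}
\label{s5}

We show that the hypothesis ``spherical or with connected stabilizers'' cannot be deleted from Theorem \ref{thW}. Related phenomena, namely non-algebraic almost homogeneous Moishezon threefolds, are studied in \cite{LMV}.

Let $G=SL(2,\CC)$. Write points of $\PP^2$ as $[s:u]$ with $s\in\CC$ and $u\in\CC^2$, and let $G$ act on $u$. Consider the smooth threefold
$$\widetilde X=\{([s:u],[t:w])\in\PP^2\times\PP^2\mid\det(u,w)=st\}.$$
Each projection makes $\widetilde X$ a $\PP^1$-bundle over $\PP^2$. The open $G$-orbit is $\{st\neq0\}\cong G$. The automorphism
$$\gamma([s:u],[t:w])=([t:w],[s:-u])$$
has order $4$ and commutes with $G$.

The quotient $X'=\widetilde X/\langle\gamma\rangle$ is a normal projective $G$-variety. The stabilizers in its open orbit $\Omega$ are cyclic of order $4$. It is not spherical, since $\dim B=2$. Moreover, $H^1(X',\OO)=H^1(\widetilde X,\OO)^\gamma=0$. Let $Z\subset X'$ be the image of the $G$-stable curve $\{u=0\}\cong\PP^1$, and put $X=X'\setminus Z$. Then $X$ satisfies all the assumptions of \cite[Theorem 1.2]{F1}.

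\textit{The weight condition holds.} The automorphism $\gamma$ exchanges the prime divisors $\{s=0\}$ and $\{t=0\}$, and the second one contains $\{u=0\}$. So $X'\setminus\Omega$ is a single prime divisor, and it contains $Z$. In the notation of Remark \ref{remY} we have $Y=X'$, and hence $\CC[Y]=\CC$.

\textit{The Hartogs phenomenon fails.} The set $\widetilde U=\{\|u\|<|s|\}\subset\widetilde X$ is a $\PP^1$-bundle over a ball, and it is $\gamma^2$-stable. It is disjoint from $\gamma\widetilde U=\{\|w\|<|t|\}$, because
$$|st|=|\det(u,w)|\leq\|u\|\,\|w\|.$$
Its image $U\cong\widetilde U/\langle\gamma^2\rangle$ is therefore a connected neighborhood of $Z$, on which $(u_1/s)^2$ defines a nonconstant holomorphic function $h$. The set $A=X'\setminus U$ is compact and lies in $X$, and $X\setminus A=U\setminus Z$ is connected. But $Z$ has codimension two, so $\OO(X)=\OO(X')=\CC$. Hence $h$ does not extend to $X$.

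The step of \cite{F1} that breaks down in this example is Proposition 4.1 there. The $SU(2)$-translates of $h$ span a three-dimensional space of functions on the invariant domain $U\cap\Omega$. Yet $h$ is not the restriction of a regular function on $\Omega$, since $(u_1/s)^2$ is not $\gamma$-invariant. In the spherical case, the power $m$ in Lemma \ref{lemKey} removes this difficulty.

\end{document}
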